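\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pacc}{P_{\mathrm{acc}}}
\newcommand{\bw}{\boldsymbol{\omega}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cost}{sc}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\re}{Re}

\title{Exact Simulation Laws for Quantum Finite Automata\\ over One and Two Letters}
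\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how many probabilistic states are needed to simulate one-way quantum finite automata under strict cutpoints. For $n$-dimensional measure-once automata, the known bounds differed by a factor approaching two. The worst-case cost is shown to be exactly $n^2+1$ over every alphabet with at least two letters, and exactly $n^2-n+2$ over one letter. Moreover, every universal gate set attains $n^2+1$, with every nontrivial accepting projector and all but one cutpoint in $(0,1)$. For automata with $c$ classical states and a $q$-dimensional register, the cost is exactly $cq^2+1$ over two letters. For general quantum channels, the value $q^2+1$, previously attained with four letters, is attained with one. The main tool is a compression theorem that extracts, from an arbitrary probabilistic simulator, a smaller representation of the compact group generated by the quantum gates.
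\end{abstract}

\section{Introduction}

Under strict cutpoints, the language of a one-way quantum finite automaton is also the language of a probabilistic finite automaton (PFA)~\cite{Rabin,Turakainen,LiEtAl}. The two kinds of machine can therefore be compared by size. The \emph{simulation cost} of a quantum automaton is the least number of states in a PFA with the same language. The simulator may change every acceptance probability, provided that each word stays on the correct side of the cutpoint.

Chen and Wu~\cite{ChenWuSimulation} found the order of this cost for two models. For $n$-dimensional measure-once automata (MO-1QFA), they placed the worst case between $\lfloor n^2/2\rfloor$ and $2n^2+6$. For automata with $c$ classical states and a $q$-dimensional register (1QCFA), they placed it between $cq^2-1$ and $2cq^2+6$. Their witnesses use exponentially many letters.

Two further works sharpen this picture. In~\cite{ChenWuState}, Chen and Wu lower the upper bound to $n^2+1$ and prove it optimal for general quantum automata (1gQFA) over four letters. They ask whether a smaller alphabet suffices, and whether the cutpoint can be independent of $n$. Chen~\cite{ChenSymmetry} extends the exact law to fully mobile channels on noncommutative block algebras, with at most five letters, and determines their binary cost to within one state. For unitary automata, that work gives a binary lower bound of two plus the dimension of the orbit of the accepting projector. This orbit has dimension at most $\lfloor n^2/2\rfloor$, so the measure-once gap remained.

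This paper closes that gap and answers both questions. Write $C^{\mathrm{MO}}_\ell(n)$ and $C_\ell(c,q)$ for the worst-case costs of the two models over $\ell$ letters. The case $c=1$ is the 1gQFA model.

\begin{theorem}
\label{thm:main}
Let $n,q\ge2$ and $c\ge1$.
\begin{enumerate}[label=(\alph*),nosep]
\item $C^{\mathrm{MO}}_\ell(n)=n^2+1$ for every $\ell\ge2$.
\item $C_\ell(c,q)=cq^2+1$ for every $\ell\ge2$.
\item $C^{\mathrm{MO}}_1(n)=n^2-n+2$.
\item $C_1(1,q)=q^2+1$.
\end{enumerate}
\end{theorem}

The upper bounds follow from the stochastic embedding of~\cite{ChenWuState}. The contribution here is the four lower bounds. Part~(a) comes from a stronger statement, Theorem~\ref{thm:universal}, which computes the cost of each individual automaton with a universal gate set. In particular, a rank-one accepting projector already forces $n^2+1$ states, although its orbit has dimension only $2n-2$.

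The method behind parts (a) and (c) is \emph{compression}. The matrices of a simulator may be singular or contracting, and need not satisfy any relation among the quantum gates. Nevertheless, their rescaled limits contain a compact group that maps onto the closure of the gate group. An $m$-state simulator thus yields a representation of dimension at most $m-1$, with a matrix coefficient whose sign agrees weakly with the language. Harmonic analysis then bounds that dimension from below. Part~(b) uses the dynamic shattering lemma of~\cite{ChenWuState}, with one weakly dissipative letter supplying three different operations on three time scales. Part~(d) uses a limit of simulators for finite unary languages.

Section~\ref{sec:prelim} collects the models, the upper bounds, and the facts on compact groups. Section~\ref{sec:compression} proves the compression theorem and the measure-once law. Section~\ref{sec:hybrid} treats 1QCFA, and Section~\ref{sec:unary} treats unary alphabets. Section~\ref{sec:conclusion} lists what remains open.

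\section{Preliminaries}
\label{sec:prelim}

This section defines the simulation cost, derives all the upper bounds, and prepares the dense generators used by the witnesses.

\subsection{Automata models}

A machine with output function $f$ recognizes the language $\{w\in\Sigma^*:f(w)>\lambda\}$ with strict cutpoint $\lambda$. A $k$-state \emph{generalized finite automaton} (GFA) has output $uA_wv$, where $u$ is a real row vector, $v$ is a real column vector, and $A_w=A_{\sigma_1}\cdots A_{\sigma_j}$ is the product of the real $k\times k$ matrices assigned to the letters of $w$. An $m$-state PFA has output $\pi P_wb$, where $\pi$ is a probability vector, each $P_\sigma$ is row-stochastic, and $b\in[0,1]^m$ accounts for the end-marker and the accepting set.

\begin{definition}
The cost $\cost(L)$ is the least number of states in a PFA, with real entries and any strict cutpoint, that recognizes $L$.
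\end{definition}

The quantum models are those of~\cite{ChenWuSimulation}. Write $\Herm(q)$ for the real space of $q\times q$ Hermitian matrices, and $\Ad_U(X)=UXU^\dagger$.

\begin{definition}
An \emph{$n$-dimensional MO-1QFA}~\cite{MooreCrutchfield} consists of a unit vector $\psi_0\in\C^n$, unitaries $U_\sigma$, and a projector $\Pacc$. For $w=\sigma_1\cdots\sigma_j$, put $U_w=U_{\sigma_j}\cdots U_{\sigma_1}$. The output is $\langle\psi_0|U_w^\dagger\Pacc U_w|\psi_0\rangle$.
\end{definition}

\begin{definition}
A \emph{$(c,q)$-1QCFA} has $c$ classical states, a deterministic transition function $\delta$, quantum channels $\Phi_{s,\sigma}$ on $q\times q$ matrices, an initial configuration $(s_0,\rho_0)$, and a projector $\Pacc$. The letter $\sigma$ sends $(s,\rho)$ to $(\delta(s,\sigma),\Phi_{s,\sigma}(\rho))$. The output in the final configuration $(s,\rho)$ is $\Tr(\Pacc\rho)$.
\end{definition}

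Identify $(s,\rho)$ with the element of $\Herm(q)^c$ that has $\rho$ in block $s$ and zero elsewhere. Each word $w$ then acts by a linear \emph{block map} $T_w$.

The numbers $C^{\mathrm{MO}}_\ell(n)$ and $C_\ell(c,q)$ are the maxima of $\cost(L)$ over the respective automata and all cutpoints. They are nondecreasing in $\ell$, since a simulator can be restricted to a subalphabet.

\subsection{Upper bounds}

\begin{proposition}[{\cite[Proposition~3.1]{ChenWuState}}]
\label{prop:embedding}
If a $k$-state GFA recognizes $L$ with strict cutpoint $0$, then $\cost(L)\le k+1$.
\end{proposition}

\begin{corollary}
\label{cor:upper}
The cost is at most $cq^2+1$ for a $(c,q)$-1QCFA, and at most $n^2+1$ for an $n$-dimensional MO-1QFA. For the latter, it is at most $n^2$ if $\lambda=\Tr(\Pacc)/n$, and at most $n^2-n+2$ if the alphabet is unary.
\end{corollary}

\begin{proof}
The block maps, with the functional $(X_s)\mapsto\sum_s\Tr((\Pacc-\lambda I)X_s)$, form a $cq^2$-state GFA with output $f-\lambda$. An MO-1QFA is a special case with $c=1$ and $\rho_0=|\psi_0\rangle\langle\psi_0|$.

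If $\lambda=\Tr(\Pacc)/n$, then $f(w)-\lambda=\Tr(\Pacc\Ad_{U_w}(\rho_0-I/n))$, so the $n^2-1$ traceless dimensions suffice. If there is only one gate, diagonalize it. The Hermitian matrices with zero diagonal, together with the diagonal part of $\rho_0$, span an invariant space of dimension $n^2-n+1$ containing $\rho_0$. Apply Proposition~\ref{prop:embedding} in each case.
\end{proof}

\subsection{Compact groups and dense generators}

Integrals over compact groups use normalized Haar measure. A nonempty compact subsemigroup of a matrix group is a subgroup. In a compact matrix group, every point in the closure of the cyclic group generated by $g$ is a limit point of $g^k$ as $k\to\infty$. By Kronecker's theorem, a tuple of multiplicatively independent numbers on the unit circle $\T$ generates a dense subgroup of $\T^N$.

\begin{definition}
Let $G$ be a connected compact Lie group. A continuous function $F:G\to\R$ is \emph{admissible} if it takes both signs and its zero set has measure zero. A continuous function $h:G\to\R$ is \emph{compatible} with $F$ if $h\not\equiv0$ and $hF\ge0$. The \emph{rank} $\rk(h)$ is the dimension of the span of the right translates $g\mapsto h(gg')$.
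\end{definition}

A real-analytic function taking both signs is admissible. If $h$ is compatible with an admissible $F$, then $h$ is nonconstant and $\int hF>0$. A matrix coefficient of a $d$-dimensional representation has rank at most $d$, and so does each of its two-sided translates.

\begin{lemma}
\label{lem:average}
Let $p:K\to G$ be a continuous surjective homomorphism from a compact group, and let $F$ be admissible on $G$. Suppose that $H:K\to\R$ is continuous, $H\not\equiv0$, and $H\cdot(F\circ p)\ge0$. Then the average $h$ of $H$ over the fibres of $p$ is compatible with $F$.
\end{lemma}

\begin{proof}
The function $h$ is continuous and $hF\ge0$. Since $p$ carries Haar measure to Haar measure, $F\circ p$ is nonzero almost everywhere. Hence $\int_GhF=\int_KH\cdot(F\circ p)>0$.
\end{proof}

The next lemma is a convenient form of the familiar fact that generic gates are universal~\cite{Lloyd}. Identify $\T^n$ with the diagonal unitaries.

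\begin{lemma}
\label{lem:dense}
If the first column of $V\in U(n)$ has no zero entry, then $\T^n$ and $V\T^nV^\dagger$ generate a dense subgroup of $U(n)$.
\end{lemma}

\begin{proof}
The Lie algebra of the closure contains the imaginary diagonal matrices and $X=iV|1\rangle\langle1|V^\dagger$, all of whose entries are nonzero. For $j\ne k$ and $\alpha\in\C$, it also contains
\[
\int_{\T^n}2\re(\alpha\bar t_jt_k)\,tXt^\dagger\,dt
=\alpha X_{jk}|j\rangle\langle k|+\bar\alpha X_{kj}|k\rangle\langle j|.
\]
These matrices together span $\mathfrak u(n)$.
\end{proof}

For explicit witnesses, let $\varpi_j$ be a Gaussian prime dividing the $j$th rational prime congruent to $1$ modulo $4$. The numbers $\zeta_j=\varpi_j/\overline{\varpi_j}\in\T\cap\mathbb{Q}(i)$ are multiplicatively independent by unique factorization. Put
\begin{equation}
\label{eq:V}
|u_n\rangle=\frac1{\sqrt n}\sum_{j=1}^n|j\rangle,
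\qquad
V_n=I+(i-1)|u_n\rangle\langle u_n|.
\end{equation}
The unitary $V_n$ has entries in $\mathbb{Q}(i)$, none of them zero, and $V_n^4=I$.

\section{Compression and the $n^2+1$ law for measure-once automata}
\label{sec:compression}

Call a gate set \emph{universal} if it generates a dense subgroup of the projective unitary group $PU(n)$. This section computes the cost of every automaton with such gates.

\begin{theorem}
\label{thm:universal}
Let $n\ge2$. Consider an $n$-dimensional MO-1QFA with a universal gate set, an accepting projector of rank $r$ with $0<r<n$, and a cutpoint $0<\lambda<1$. Its language $L$ satisfies
\[
\cost(L)=
\begin{cases}
n^2+1,&\lambda\ne r/n,\\
n^2,&\lambda=r/n.
\end{cases}
\]
\end{theorem}

The proof has two parts. The first turns a simulator into a compatible function of small rank. The second bounds the rank of compatible functions on projective space.

\subsection{From a simulator to a compact group representation}

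\begin{theorem}[Compression]
\label{thm:compression}
Let $G$ be a connected compact Lie group, let $\gamma:\Sigma^*\to G$ be a monoid homomorphism with dense image, and let $F$ be admissible. If an $m$-state PFA recognizes $\{w:F(\gamma(w))>0\}$, then some function $h$ compatible with $F$ has $\rk(h)\le m-1$.
\end{theorem}

Step~3 below adapts the minimal-rank argument for closed homogeneous matrix semigroups; see Radjavi and Rosenthal~\cite{RadjaviRosenthal}. That argument usually assumes irreducibility, which a simulator need not have. Step~2 supplies a substitute. Step~6 is a sign version of the observation that a polyhedral cone cannot carry a continuous compact symmetry, used for exact realization by Monr\`as and Winter~\cite{MonrasWinter}.

\begin{proof}
Let the PFA have cutpoint $\mu$, and put $v=b-\mu\mathbf1$. Then $F(\gamma(w))\,\pi P_wv\ge0$ for all $w$, with strict inequality when $F(\gamma(w))>0$. Operators act on the right throughout this proof.

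\smallskip
\emph{Step 1: invertible transitions.}
Choose $w_0$ minimizing the rank of $P_{w_0}$. Let $V_0$ be the row space of $P_{w_0}$, and let $M$ be the monoid consisting of the empty word and all words ending in $w_0$. The set $\gamma(M)$ is dense in $G$. Each $P_{xw_0}$ maps $V_0$ into itself, and it does so bijectively because $P_{w_0xw_0}$ has rank at least $\dim V_0$.

Define a \emph{sign model} to be a finite-dimensional real space $V$, a homomorphism $w\mapsto B_w$ from $M$ to $GL(V)$, a vector $z\in V$, a functional $\varphi$, and an element $g_0\in G$, such that
\[
F(g_0\gamma(w))\,\varphi(zB_w)\ge0\qquad(w\in M)
\]
and $\varphi(zB_w)\ne0$ for some $w\in M$. One sign model is given by $V_0$, the restrictions of the $P_w$, the vector $\pi P_{w_0}$, the functional $v$, and $g_0=\gamma(w_0)$. It is nontrivial because $\gamma(w_0M)$ meets the open set $\{F>0\}$.

Fix a sign model of least dimension. If this dimension is $m$, take the model just described.

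\smallskip
\emph{Step 2: consequences of minimality.}
Let $S$ be the closure of $\{(\gamma(w),tB_w):w\in M,\ t>0\}$ in $G\times\End(V)$. It is a monoid, stable under positive scaling of the second coordinate, and
\begin{equation}
\label{eq:closure-sign}
F(g_0g)\,\varphi(zA)\ge0\qquad\text{for all }(g,A)\in S.
\end{equation}
Three properties hold.
\begin{enumerate}[label=(\roman*),nosep]
\item For every nonzero $\xi\in V$, there is $w\in M$ with $\varphi(\xi B_w)\ne0$.
\item If $(g,A)\in S$ and $zA\ne0$, then the vectors $zAB_w$, $w\in M$, span $V$.
\item If $(g,A)\in S$ with $A\ne0$, and $A'\in\End(V)$ is nonzero, then $AB_wA'\ne0$ for some $w\in M$.
\end{enumerate}
For (i), the vectors annihilated by all these functionals form an invariant subspace. The quotient by it is a sign model, so the subspace is zero.

For (ii), the span is invariant. With initial vector $zA$ and group element $g_0g$, it is a sign model by \eqref{eq:closure-sign} and (i). It therefore equals $V$.

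For (iii), apply (ii) to the identity of $S$ to find $x\in M$ with $zB_xA\ne0$. By (ii) again, the vectors $zB_xAB_w$ span $V$, so $A'$ does not annihilate all of them.

\smallskip
\emph{Step 3: a compact group.}
Let $d\ge1$ be the least rank of a nonzero operator occurring in $S$, and let $A_0$ attain it. By (iii), choose $w$ with $A_0B_wA_0\ne0$, and put $C=A_0B_w$. Since $B_w$ is invertible, $C^2\ne0$. Both $C$ and $C^2$ occur in $S$, so both have rank $d$. Hence $V=W\oplus\ker C$, where $W$ is the image of $C$.

Identify $\End(W)$ with the operators that vanish on $\ker C$ and have image in $W$. Its identity is the projection $e$ onto $W$ along $\ker C$. The closed semigroup $S_W=S\cap(G\times\End(W))$ contains a pair with second coordinate $C$. By the choice of $d$, each nonzero operator in $S_W$ is invertible on $W$. The pairs in $S_W$ with $\|A\|=1$ form a compact set, so there is $\delta>0$ with $|\det_WA|\ge\delta\|A\|^d$ throughout $S_W$. Consequently,
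\[
K=\{(g,A)\in S_W:|{\det}_WA|=1\}
\]
is a nonempty compact subsemigroup of $G\times GL(W)$. It is therefore a group, and its identity is $(1,e)$.

\smallskip
\emph{Step 4: $K$ maps onto $G$.}
The projection $G_1$ of $K$ is a closed subgroup of $G$. If $w\in M$ and $eB_we\ne0$, then $(\gamma(w),eB_we)$ can be rescaled into $K$, so $\gamma(w)\in G_1$.

Choose $y_1,\dots,y_k\in M$ whose operators span the linear hull of all $B_y$. For every $w\in M$, the operator $eB_w$ is nonzero and occurs in $S$. By (iii), $eB_wB_{y_j}e\ne0$ for some $j$. Thus
\[
\gamma(M)\subseteq\bigcup_{j=1}^kG_1\gamma(y_j)^{-1}.
\]
The right side is closed and the left side is dense. Hence $G_1$ has finite index and is open. Since $G$ is connected, $G_1=G$.

\smallskip
\emph{Step 5: a compatible function.}
By (ii) and (i), there are $x,y\in M$ with $\varphi(zB_xeB_y)\ne0$. Define
\[
H(g,A)=\varphi(zB_xAB_y)\quad\text{on }K,
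\qquad
\widetilde F(g)=F(g_0\gamma(x)g\gamma(y))\quad\text{on }G.
\]
Then $H(1,e)\ne0$, and $H(g,A)\widetilde F(g)\ge0$ by \eqref{eq:closure-sign}. By Lemma~\ref{lem:average}, the fibre average $\widetilde h$ of $H$ is compatible with $\widetilde F$.

Let $K_0$ be the kernel of $K\to G$, and let $\Pi$ be the average of its operators. Then $\widetilde h(g)=\varphi(zB_x\Pi AB_y)$ for every $(g,A)\in K$. The space $W\Pi$ of $K_0$-fixed vectors carries a representation of $K/K_0\cong G$, and $\widetilde h$ is one of its matrix coefficients. A two-sided translate of $\widetilde h$ is thus compatible with $F$ and has rank at most $d$.

\smallskip
\emph{Step 6: $d<m$.}
Suppose that $d=m$. Then $W=V=\R^{1\times m}$ and $B_w=P_w$. Every matrix in $K$ is a limit of positive multiples of stochastic matrices, so it is nonnegative with constant row sum. This sum is an eigenvalue, and it equals $1$ because $K$ is a compact group. Each matrix in $K$ is therefore stochastic with a stochastic inverse, hence a permutation matrix.

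It follows that $\widetilde h$ takes finitely many values. Being continuous on a connected group, it is constant. This contradicts its compatibility with $\widetilde F$.
\end{proof}

\subsection{Compatible functions on projective space}

The second part uses the decomposition into complex spherical harmonics~\cite[Chapter~12]{Rudin},~\cite{Folland}. Under $U(n)$, the space $L^2(\mathbb{CP}^{n-1})$ is the orthogonal sum of pairwise inequivalent irreducible subspaces $\mathcal Y_j$, $j\ge0$, with
\[
\dim\mathcal Y_j=\frac{2j+n-1}{n-1}\binom{j+n-2}{j}^2.
\]
Here $\mathcal Y_0$ consists of the constants, and $\mathcal Y_1$ consists of the functions $\psi\mapsto\langle\psi|A|\psi\rangle$ with $\Tr A=0$. The dimensions increase strictly with $j$, and $\dim\mathcal Y_1=n^2-1$.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The upper bounds are in Corollary~\ref{cor:upper}. For the lower bounds, take $G=PU(n)$ and
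\[
\gamma(w)=U_w^\dagger,
\qquad
F(g)=\langle\psi_0|g\Pacc g^\dagger|\psi_0\rangle-\lambda.
\]
The closure of $\gamma(\Sigma^*)$ is a group, so it equals $G$. The function $F$ is analytic with range $[-\lambda,1-\lambda]$, hence admissible. An $m$-state simulator therefore gives a compatible $h$ with $\rk(h)\le m-1$.

Replace $h(g)$ by the average of $h(kg)$ over the stabilizer of the line $\C\psi_0$. Since $F(kg)=F(g)$, this preserves both $hF\ge0$ and $\int hF>0$. It commutes with right translation, so it does not increase the rank. Now $h$ is a nonconstant function of $\psi=g^\dagger\psi_0\in\mathbb{CP}^{n-1}$. The complex span of its translates is a sum of spaces $\mathcal Y_j$, including one with $j\ge1$. Hence $m-1\ge n^2-1$.

Suppose that $m=n^2$. The span is then exactly $\mathcal Y_1$, so $h(\psi)=\langle\psi|A|\psi\rangle$ for a traceless Hermitian $A$. Average $h$ over the unitaries commuting with $\Pacc$. These preserve $F$, so the average is still compatible. It replaces $A$ by $\alpha(\Pacc-\frac rnI)$, where necessarily $\alpha\ne0$. Since $\langle\psi|\Pacc|\psi\rangle$ takes every value in $[0,1]$,
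\[
\alpha\Bigl(t-\frac rn\Bigr)(t-\lambda)\ge0\qquad(0\le t\le1).
\]
The left side changes sign at $t=\lambda$ unless $\lambda=r/n$. Thus $\lambda\ne r/n$ forces $m\ge n^2+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $U_a=\diag(\zeta_1,\dots,\zeta_n)$ and $U_b=V_n$. These gates are universal by Kronecker's theorem and Lemma~\ref{lem:dense}. With $\psi_0=|1\rangle$, $\Pacc=|1\rangle\langle1|$, and $\lambda=2/3$, Theorem~\ref{thm:universal} gives cost $n^2+1$. Corollary~\ref{cor:upper} bounds the cost over every alphabet.
\end{proof}

\begin{remark}
This witness has a cutpoint independent of $n$ and entries in $\mathbb{Q}(i)$. Proposition~\ref{prop:embedding} holds over every subfield of $\R$~\cite{ChenSymmetry}, so its cost is also $n^2+1$ under the rational convention of~\cite{ChenWuSimulation}. Lemma~\ref{lem:dense} further shows that Haar-almost every pair of gates is universal. The worst case is therefore also the generic case.
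\end{remark}

\section{1QCFA and the $cq^2+1$ law}
\label{sec:hybrid}

With $c\ge2$, a witness must move the trace coordinates of the classical blocks independently, and this requires dissipation. The construction below obtains both unitary control and dissipation from two letters.

\begin{theorem}
\label{thm:hybrid}
For all $c\ge1$ and $q\ge2$, some binary $(c,q)$-1QCFA with cutpoint $1/3$ has cost at least $cq^2+1$.
\end{theorem}

Together with Corollary~\ref{cor:upper}, this proves Theorem~\ref{thm:main}(b). The lower bound is certified by dynamic shattering.

\begin{lemma}[{\cite[Lemma~4.2]{ChenWuState}}]
\label{lem:dynamic}
Let $x_1,\dots,x_d$ and $y_\eta$, $\eta\in\{\pm1\}^d$, be words such that $x_jy_\eta\in L$ if and only if $\eta_j=+1$. Suppose that, for some letter $a$, every $\eta$, and every $p\ge1$, the word $a^{pk}y_\eta$ lies in $L$ for infinitely many $k$ and outside $L$ for infinitely many $k$. Then $\cost(L)\ge d+1$.
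\end{lemma}

Extend $f_1=u_q$ to an orthonormal basis $f_1,\dots,f_q$. Let $\Delta$ be complete dephasing in this basis, and let $\mathcal R(X)=\Tr(X)|f_1\rangle\langle f_1|$. For $0\le\alpha\le\beta\le1$, define the channel
\[
\Lambda_{\alpha,\beta}=\alpha\,\mathrm{id}+(\beta-\alpha)\Delta+(1-\beta)\mathcal R.
\]
The maps $\mathrm{id}-\Delta$, $\Delta-\mathcal R$, and $\mathcal R$ are idempotents with pairwise products zero. Hence $\Lambda_{\alpha,\beta}^k=\Lambda_{\alpha^k,\beta^k}$. These channels commute with $\Ad_{V_q}$, because the unitary $V_q$ of \eqref{eq:V} is diagonal in the basis $(f_j)$.

For $N\ge2$, define an automaton $\mathcal A_N$ with classical states $s\in\{0,\dots,c-1\}$. It starts in $(0,\rho_0)$, where $\rho_0$ is the pure state $(|1\rangle+|2\rangle)/\sqrt2$, and it has $\Pacc=|1\rangle\langle1|$. The letters act as follows.
\begin{itemize}[nosep]
\item The letter $a$ fixes $s$ and applies $U_s=\diag(\zeta_{sq+1},\dots,\zeta_{sq+q})$.
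\item The letter $b$ sends $s$ to $s+1$ modulo $c$ and applies $\Lambda_{1-N^{-1},\,1-N^{-3}}\circ\Ad_{V_q}$.
\end{itemize}
Let $\mathcal S$ be the set of linear maps $T$ on $\Herm(q)^c$ for which there are words $w_N$ such that the block map of $w_N$ in $\mathcal A_N$ tends to $T$ as $N\to\infty$. This set is closed, and it is closed under composition.

\begin{lemma}
\label{lem:control}
Put $t=e^{-4c}$ and $\mathcal D=t\Delta+(1-t)\mathcal R$. The set $\mathcal S$ contains the cyclic shift of the blocks, every blockwise conjugation $(\Ad_{W_s})_s$ with $W_s\in U(q)$, and the maps applying $\Delta$, respectively $\mathcal D$, to every block.
\end{lemma}

\begin{proof}
The word $b^{4cj}$ fixes the classical state and applies the $4cj$th power of $\Lambda_{1-N^{-1},1-N^{-3}}$. Taking $j=N^2$ gives the limit $\Lambda_{0,1}=\Delta$. Taking $j=N^3$ gives the limit $\Lambda_{0,t}=\mathcal D$.

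The tuples $(W_s)$ whose conjugations lie in $\mathcal S$ form a closed subgroup of $U(q)^c$. Powers of $a$ show that it contains $(\T^q)^c$. The single letter $b$ tends to the shift composed with $\Ad_{V_q}$. This map has finite order, so its inverse is also in $\mathcal S$. Conjugating by it shows that the subgroup contains $(V_q\T^qV_q^\dagger)^c$. Lemma~\ref{lem:dense}, applied in each factor, gives all of $U(q)^c$. Cancelling $\Ad_{V_q}$ then gives the shift.
\end{proof}

These operations realize every test near the cutpoint.

\begin{lemma}
\label{lem:effects}
There is a neighborhood $\mathcal O$ of $I/3$ in $\Herm(q)$ such that every $E\in\mathcal O$ equals $\Psi^*(\Pacc)$ for a channel of the form
\[
\Psi=\Ad_{W_1}\circ\,\mathcal D\circ\Ad_{W_2}\circ\,\Delta\circ\Ad_{W_3}.
\]
Here $\Psi^*$ is the Hilbert--Schmidt adjoint.
\end{lemma}

\begin{proof}
For $0<x<1$, choose $W_1$ so that $W_1^\dagger\Pacc W_1$ projects onto $\sqrt x\,f_1+\sqrt{1-x}\,f_2$. Applying $\mathcal D^*$ gives
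\[
A_x=tx|f_1\rangle\langle f_1|+t(1-x)|f_2\rangle\langle f_2|+(1-t)xI.
\]
Its trace $t+(1-t)qx$ equals $q/3$ at $x_0=(1/3-t/q)/(1-t)$. Since $t\le e^{-4}$, one has $0<x_0<1/2$, so $A_{x_0}$ is not scalar. For $1\le k<q$, the sum of its $k$ largest eigenvalues therefore strictly exceeds $k/3$.

For $E$ near $I/3$, choose $x$ near $x_0$ with $\Tr A_x=\Tr E$. The strict inequalities persist, so the spectrum of $E$ is majorized by that of $A_x$. Horn's theorem~\cite{Horn} states that every vector majorized by the spectrum of a Hermitian matrix is the diagonal of a unitary conjugate of that matrix. Thus $\Delta(W_2^\dagger A_xW_2)$ has the spectrum of $E$ for a suitable $W_2$. A final conjugation by $W_3$ gives $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hybrid}]
Choose a basis $\theta_1,\dots,\theta_{q^2}$ of $\Herm(q)$ consisting of pure states, with $\theta_1=|1\rangle\langle1|$, $\theta_2=|2\rangle\langle2|$, and $\theta_3=\rho_0$. For each sign array $\eta=(\eta_{s,j})$ with $cq^2$ entries, define Hermitian matrices $X_{\eta,s}$ by
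\[
\Tr(X_{\eta,s}\theta_j)=\eta_{s,j}\quad(j\ne3),
\qquad
\Tr(X_{\eta,s}\theta_3)=3\eta_{s,3}.
\]
Let $Z=\diag(1,-1,1,\dots,1)$. Since $Z\rho_0Z=\theta_1+\theta_2-\theta_3$, the numbers
\[
\Tr(X_{\eta,0}\rho_0)=3\eta_{0,3},
\qquad
\Tr(X_{\eta,0}Z\rho_0Z)=\eta_{0,1}+\eta_{0,2}-3\eta_{0,3}
\]
have opposite signs and absolute value at least $1$.

Fix $\kappa>0$ such that every $E_{\eta,s}=I/3+\kappa X_{\eta,s}$ lies in $\mathcal O$. By Lemma~\ref{lem:control}, some map in $\mathcal S$ sends the initial configuration to $(s,\theta_j)$. By Lemmas~\ref{lem:control} and~\ref{lem:effects}, some map in $\mathcal S$, followed by the final measurement, tests $E_{\eta,s}$ in every block $s$ simultaneously.

Only finitely many maps are involved. Fix $N$ large, and approximate them by words $x_{s,j}$ and $y_\eta$ of $\mathcal A_N$ so closely that all the acceptance probabilities just considered change by less than $\kappa/2$. Then $x_{s,j}y_\eta$ is accepted exactly when $\eta_{s,j}=+1$. Also, $y_\eta$ leads strictly to opposite sides of $1/3$ from $(0,\rho_0)$ and from $(0,Z\rho_0Z)$.

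For every $p\ge1$, the sequence $U_0^{pk}$ has both $I$ and $Z$ as limit points. Hence $a^{pk}y_\eta$ is accepted infinitely often and rejected infinitely often. Lemma~\ref{lem:dynamic} applies with $d=cq^2$.
\end{proof}

\section{Unary automata}
\label{sec:unary}

Over one letter, unitary and dissipative automata have different costs. Both lower bounds reduce to counting the terms of a compatible trigonometric polynomial.

\subsection{Compatible trigonometric polynomials}

On a torus, the span of the translates of $h$ contains every character with a nonzero Fourier coefficient in $h$. A function of finite rank is therefore a trigonometric polynomial with exactly $\rk(h)$ terms. Regard it as a Laurent polynomial, and let $\Newt(h)$ be the convex hull of its exponents.

Newton polytopes satisfy $\Newt(FR)=\Newt(F)+\Newt(R)$. A generic linear functional selects one vertex of this sum and one vertex of $\Newt(F)$. The former determines the latter, and this defines a surjection from the vertices of $\Newt(FR)$ onto those of $\Newt(F)$.

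\begin{lemma}
\label{lem:divide}
Let $F=\alpha_1z_1+\alpha_0+\alpha_{-1}z_1^{-1}$ be real on $\T^N$, where the $\alpha_j$ are Laurent polynomials in $z_2,\dots,z_N$ with no common nonunit factor. Suppose that $F$ takes both signs for some fixed $(z_2,\dots,z_N)\in\T^{N-1}$. Then $F$ divides every compatible trigonometric polynomial $h$. In particular, $h$ has at least as many nonconstant terms as $\Newt(F)$ has vertices.
\end{lemma}

\begin{proof}
For $(z_2,\dots,z_N)$ in a nonempty open subset of $\T^{N-1}$, the coefficient $\alpha_1$ is nonzero and $F$ changes sign at two distinct values of $z_1$. Compatibility forces $h$ to vanish at both.

Clear negative powers of $z_1$, and divide $h$ by $z_1F$ over $\C(z_2,\dots,z_N)$. The remainder has degree at most one, and its denominators are powers of $\alpha_1$. It has two roots throughout that open set, so its coefficients vanish there and hence identically. Gauss's lemma gives divisibility in the Laurent ring.

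Since $h$ is real and nonconstant, $\Newt(h)$ is centrally symmetric and is not a point. Its vertices are therefore nonzero exponents of $h$, and the vertex surjection gives the count.
\end{proof}

\subsection{Unitary automata and the $n^2-n+2$ law}

The vertices account for $n^2-n$ terms. A cutpoint close to $1$ forces a constant term as well.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The upper bound is in Corollary~\ref{cor:upper}. Take $U_a=\diag(\zeta_1,\dots,\zeta_n)$, $\psi_0=u_n$, and $\Pacc=|u_n\rangle\langle u_n|$. The language is defined on $G=\T^n$ by $\gamma(a)=(\zeta_1,\dots,\zeta_n)$ and
\[
F(z)=n^{-2}|z_1+\dots+z_n|^2-\lambda.
\]
Let $\nu$ denote Haar measure. As $\lambda\uparrow1$, the set $\{F\ge0\}$ decreases to a null set. Choose $\lambda<1$ with
\[
\lambda>\max\{n^{-2},(1-2/n)^2\},
\qquad
\nu\{F\ge0\}<\frac1{2n^2}.
\]
Put $s=z_2+\dots+z_n$ and $s^*=z_2^{-1}+\dots+z_n^{-1}$. Then
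\[
n^2F=s^*z_1+(1-\lambda n^2+ss^*)+sz_1^{-1}.
\]
A common factor of the three coefficients divides the nonzero constant $1-\lambda n^2$. Also, $F$ takes both signs when $z_2=\dots=z_n=1$. Thus Lemma~\ref{lem:divide} applies. The nonzero exponents $e_j-e_k$ of $F$ have equal length, so all $n^2-n$ of them are vertices.

Suppose that a simulator has at most $n^2-n+1$ states. Theorem~\ref{thm:compression} gives a compatible $h$ with at most $n^2-n$ terms. By Lemma~\ref{lem:divide}, none of them is constant, so $\int h=0$. Each Fourier coefficient has modulus at most $\|h\|_1$, and $\{h>0\}\subseteq\{F\ge0\}$. Therefore
\[
\|h\|_\infty\le n^2\|h\|_1=2n^2\int\max(h,0)\le2n^2\|h\|_\infty\,\nu\{F\ge0\}<\|h\|_\infty,
\]
a contradiction.
\end{proof}

\subsection{General channels and the $q^2+1$ law}

The witness for Theorem~\ref{thm:main}(d) is a slowly damped rotation. Its cutpoint lies slightly above the limiting acceptance probability, so its language is finite. A long oscillating stretch determines the frequencies of a $q^2$-state simulator, and two consecutive words near the end of that stretch bound its decay rate. The resulting eigenvalue is impossible for a stochastic matrix of that size.

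The contrast between quantum and stochastic eigenvalues is known~\cite{WolfPerezGarcia}, as is the analysis of signs of recurrences through dominant roots and Kronecker's theorem~\cite{BellGerhold}. The task here is to recover the eigenvalue from finitely many signs.

Put $D=q^2-1$ and $r=\lfloor D/2\rfloor$, so that $r=1$ or $r\ge4$. On $\T^r$, define
\[
F(z)=\sum_{j=1}^r\re z_j-\kappa,
\qquad
\kappa=\begin{cases}0,&D\text{ even},\\1/2,&D\text{ odd}.\end{cases}
\]
This polynomial is admissible and has exactly $D$ terms.

\begin{lemma}
\label{lem:rigid}
A trigonometric polynomial $h$ compatible with $F$ and having at most $D$ terms is a positive multiple of $F$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:divide} applies, using the circle $z_2=\dots=z_r=i$. Thus $h=FR$. The polytope $\Newt(F)$ has the $2r$ vertices $\pm e_j$. Nonconstant terms of $h$ occur in conjugate pairs and $D\le2r+1$, so there are exactly $2r$ of them. All are vertices, and the vertex surjection is a bijection.

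Let $\pm p_j$ be the vertex corresponding to $\pm e_j$. Every generic functional maximized on $\Newt(F)$ at $\pm e_j$ is maximized on $\Newt(h)$ at $\pm p_j$. By continuity, the same holds without genericity.

Suppose that $r\ge3$, and take distinct indices $j,k,l$. For $|t|\le1$, the functional $x\mapsto x_j\pm x_k+tx_l$ is maximized at both $e_j$ and $\pm e_k$. It therefore takes equal values at $p_j$ and $\pm p_k$. Comparing coefficients of $t$ gives $(p_j)_l=\pm(p_k)_l$ for both signs, so $(p_j)_l=0$. Setting $t=0$ then gives $(p_j)_j=(p_k)_k$. Hence $p_j=de_j$ for all $j$, with one integer $d\ge1$. This conclusion is immediate when $r=1$.

On the circle $z_2=\dots=z_r=i$, the function $h$ is nonzero and invariant under rotation by $2\pi/d$. Its number of sign changes is therefore a multiple of $2d$. Compatibility with $\re z_1-\kappa$ makes this number equal to $2$. So $d=1$ and $\Newt(h)=\Newt(F)$. It follows that $R$ is constant, and compatibility makes it positive.
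\end{proof}

The channel is chosen next. Let $\Theta$ be the compact set of all eigenvalues of $q^2\times q^2$ stochastic matrices. By Perron--Frobenius theory, $\Theta$ lies in the closed unit disk and meets $\T$ only in roots of unity. The number $\omega=(3+4i)/5$ is not a root of unity. Choose $0<\varepsilon<1/2$ with $\mathrm{dist}(\omega,\Theta)>3\varepsilon$, and put $t=1-\varepsilon$.

For an orthogonal map $O$ on the $D$-dimensional space of traceless Hermitian matrices, define
\[
\Phi_O(X)=\Tr(X)\,I/q+t\,O\bigl(X-\Tr(X)\,I/q\bigr),
\]
extended complex-linearly. Let $O_0\in SO(D)$ be conjugation by $\diag(\omega,1,\dots,1)$. Then $\Phi_{O_0}$ is a proper mixture of a unitary channel and the completely depolarizing channel, so its Choi matrix is positive definite. As in the perturbation argument of~\cite{ChenWuState}, $\Phi_O$ is therefore a channel for every $O$ near $O_0$.

The map $O_0$ splits into $r$ plane rotations and, if $D$ is odd, a fixed axis. Its eigenvalues are $1$, $\omega$, and $\bar\omega$. Perturb the angles slightly to obtain $O$ whose rotation eigenvalues $\bw=(\omega_1,\dots,\omega_r)$ are multiplicatively independent, with $\re\omega_j>1/2$ and $|\omega_1-\omega|\le\varepsilon$. Then
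\begin{equation}
\label{eq:forbidden}
\varrho\,\omega_1\notin\Theta\qquad\text{for all }\varrho\ge1-2\varepsilon.
\end{equation}

Rank-one projectors span $\Herm(q)$ and form a connected analytic manifold. Hence a generic one, $\Pacc$, has a nonzero component in each of these planes and in the axis, if present. Rescaling those components gives a traceless Hermitian $Y$ with $\Tr(\Pacc O^kY)=F(\bw^k)$ for all $k$. Choose $\delta>0$ so that $\rho_0=I/q+\delta Y$ is a density operator. The unary automaton with channel $\Phi_O$ has output
\begin{equation}
\label{eq:unary-output}
f(a^k)=1/q+\delta t^kF(\bw^k).
\end{equation}

It remains to position the cutpoint.

\begin{lemma}
\label{lem:phase}
There are $z\in\T^r$ and $\tau>0$ with
\[
0<F(z)=(1-\tfrac32\varepsilon)F(z\bw)<\tau<tF(z\bw).
\]
\end{lemma}

\begin{proof}
The set $\Omega=\{F>0\}$ is connected, since shrinking all angles in $[-\pi,\pi]$ toward zero does not decrease $F$. Consider $F(y\bw^{-1})/F(y)$ on $\Omega$. The point $y=\bw$ belongs to $\Omega$, and there the ratio is at least $1$. The ratio is nonpositive somewhere, since otherwise $\Omega$ would contain an entire backward orbit, which is dense in $\T^r$. It therefore equals $1-\frac32\varepsilon$ at some $y\in\Omega$. Take $z=y\bw^{-1}$, and choose $\tau$ using $1-\frac32\varepsilon<t$.
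\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
The upper bound is in Corollary~\ref{cor:upper}. Let $N\to\infty$ along a sequence with $\bw^N\to z$. Let $L_N$ be the language of \eqref{eq:unary-output} with cutpoint $1/q+\delta t^N\tau$. Suppose, for a contradiction, that every $L_N$ has a simulator with $q^2=D+1$ states, after adding unreachable states if necessary.

Let $P_N$ be its transition matrix. Let $s_N(j)$ be its acceptance probability on $a^{N+j}$ minus its cutpoint, and put
\[
u(j)=t^jF(z\bw^j)-\tau\qquad(j\in\Z).
\]
For each fixed $j$, one has $u(j)s_N(j)\ge0$ for all large $N$. By Lemma~\ref{lem:phase}, also
\begin{equation}
\label{eq:two-signs}
s_N(0)\le0<s_N(1)\qquad\text{for all large }N.
\end{equation}
Subsequences will be taken without further mention. In particular, assume that $P_N$ converges to a stochastic matrix $P_\infty$.

\smallskip
\emph{Step 1: separating scales.}
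List the eigenvalues of $P_N$ with multiplicity, starting with $1$. Arrange that each listed eigenvalue is always zero or never zero, and that the ratios of the nonzero moduli converge in $[0,\infty]$. Put two nonzero eigenvalues in the same \emph{cluster} if this limit is finite and positive. For large $N$, the clusters are disjoint and closed under conjugation.

For each cluster $C$, let $\varrho_{N,C}$ be the modulus of its first member. The cluster $C_1$ of the eigenvalue $1$ has $\varrho_{N,C_1}=1$. Every other cluster has $\varrho_{N,C}\to0$.

For $N+j\ge q^2$, zero eigenvalues do not contribute to $s_N(j)$. Decomposing by clusters and omitting identically zero components gives
\begin{equation}
\label{eq:clusters}
s_N(j)=\sum_C\alpha_{N,C}\,\varrho_{N,C}^{\,j}\,\sigma_{N,C}(j),
\qquad\alpha_{N,C}>0.
\end{equation}
Here $\sigma_{N,C}$ is a real sequence on $\Z$ satisfying the linear recurrence whose roots are the members of $C$ divided by $\varrho_{N,C}$. It is normalized by $\sum_{0\le j<|C|}\sigma_{N,C}(j)^2=1$. The sum in \eqref{eq:clusters} is nonempty by \eqref{eq:two-signs}.

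Arrange that these initial values and the rescaled roots converge. The limiting roots are nonzero. Hence $\sigma_{N,C}$ converges pointwise on $\Z$ to a nonzero solution $\sigma_C$ of the limiting recurrence.

By a diagonal argument, the ratio of any two weights $\alpha_{N,C}\varrho_{N,C}^j$ converges in $[0,\infty]$ for each $j$. Increasing $j$ by one multiplies this ratio by a factor that tends to $0$ or to $\infty$. Its limit is therefore monotone in $j$, and is finite and positive for at most one $j$. Consequently, one fixed cluster $C$ dominates all the others for every sufficiently negative $j$. For this cluster,
\begin{equation}
\label{eq:backward}
u(j)\sigma_C(j)\ge0\qquad\text{for all sufficiently negative }j.
\end{equation}

\smallskip
\emph{Step 2: identifying the roots.}
Among the roots that occur in $\sigma_C$, take the least modulus $\varrho$. Let $p$ be the largest degree of a polynomial coefficient at that modulus. As $j\to-\infty$,
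\[
\sigma_C(j)=\varrho^j|j|^p\bigl(H(j)+o(1)\bigr),
\qquad
H(j)=\sum_l c_l\chi_l^j,
\]
where $H$ is real, the $\chi_l\in\T$ are distinct, the $c_l$ are nonzero, and each $\varrho\chi_l$ is a limiting root.

Let $K$ be the compact group generated by $(\bw,(\chi_l)_l)$. Then $H$ extends to a nonzero combination of distinct characters of $K$. Every point of $K$ is a limit of powers with $j\to-\infty$, and $t^j\to\infty$ along those powers. Thus \eqref{eq:backward} gives $H(y,\chi)F(zy)\ge0$ for all $(y,\chi)\in K$.

Average over the fibres of the surjection $K\to\T^r$. This deletes the characters that do not factor through $\T^r$ and keeps the others. By Lemma~\ref{lem:average}, the result is a trigonometric polynomial $h$ compatible with $y\mapsto F(zy)$.

Suppose that $h$ has $D+1$ terms. Then $C$ contains every eigenvalue, so $C=C_1$, and all its limiting roots have the same modulus $\varrho=1$. Since $h$ is nonconstant, $P_\infty$ has an eigenvalue that is the value of a nontrivial character at $\bw$. This number lies on $\T$ and is not a root of unity, which is impossible.

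So $h$ has at most $D$ terms. Lemma~\ref{lem:rigid} gives $h(y)=\alpha F(zy)$ with $\alpha>0$. The limiting roots of $C$ therefore include $D$ distinct numbers of modulus $\varrho$: the numbers $\varrho\omega_l^{\pm1}$ and, if $D$ is odd, $\varrho$ itself.

\smallskip
\emph{Step 3: the contradiction.}
Suppose first that $C=C_1$. Then $\varrho\omega_1$ is an eigenvalue of $P_\infty$, so $\varrho<1-2\varepsilon$ by \eqref{eq:forbidden}. The root $1$ is thus distinct from the $D$ roots just found. These are all $D+1$ roots, so they are simple and there is no other cluster. Hence
\[
\sigma_C(j)=\alpha\varrho^jF(z\bw^j)+\beta
\]
for some real $\beta$. By \eqref{eq:two-signs}, $\sigma_C(0)\le0\le\sigma_C(1)$, so $F(z)\le\varrho F(z\bw)$. Lemma~\ref{lem:phase} now gives $\varrho\ge1-\frac32\varepsilon$, a contradiction.

Suppose instead that $C\ne C_1$. Then $|C|=D$ and $C_1=\{1\}$, so $\sigma_C(j)=\alpha\varrho^jF(z\bw^j)$. The only other possible term in \eqref{eq:clusters} is independent of $j$. Thus \eqref{eq:two-signs} gives
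\[
\sigma_{N,C}(0)<\varrho_{N,C}\,\sigma_{N,C}(1).
\]
Since $\varrho_{N,C}\to0$, the limit is $\alpha F(z)\le0$, contradicting Lemma~\ref{lem:phase}.

The argument applies to every subsequence. Hence $\cost(L_N)\ge q^2+1$ for all sufficiently large $N$ in the chosen sequence.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Over two or more letters, each of the two models costs exactly one state more than the dimension of its operator space: $n^2+1$ for MO-1QFA and $cq^2+1$ for 1QCFA. Restricting a general automaton to pure states and unitary gates saves nothing in the worst case, and the rank of the accepting projector affects the cost of a universal gate set only through the exceptional cutpoint $r/n$. Over one letter, unitarity saves exactly $n-1$ states, while general channels retain the full cost.

Two questions are not settled here. The first is the exact unary cost $C_1(c,q)$ for $c\ge2$. The second is the cost of individual unitary automata whose gates generate a group with disconnected closure. Steps~4 and~6 of the compression theorem use connectedness, and an extension would have to account for the finite group of components.

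\end{document}
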